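# Long Time Limit of the Mode-Coupling Equations for Fermi-Pasta-Ulam Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** At one loop, nonlinear fluctuating hydrodynamics gives a closed matrix equation for the equilibrium time correlations of the conserved fields. Its asymptotics is usually obtained by dropping the off-diagonal entries and inserting a scaling ansatz. We prove the asymptotics without either step. The result holds at arbitrary coupling strength and dissipation, for any number of modes with distinct velocities, provided each mode couples to the square of some mode. The off-diagonal entries vanish on large scales. A self-coupled mode converges, at a power law rate, to a unique scaling function with exponent $3/2$. Every other mode converges to a Lévy law with a Fibonacci or golden mean exponent. For a generic anharmonic chain this gives the two sound peaks and the Lévy $5/3$ heat peak, including its amplitude.

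---

Mendl and Spohn [1,2], following van Beijeren [3], predict that the correlator of a generic anharmonic chain consists of two sound peaks of width $t^{2/3}$ and a heat peak of width $t^{3/5}$. The computable form of their theory is a system of mode-coupling equations. For a single mode it goes back to [4] and has been solved numerically [5,6]. For several modes, the analysis in [1,2] and its extension to the Fibonacci hierarchy [7–9] assume that the correlator becomes diagonal and that every peak acquires a scaling form. We know of no published proof of these assumptions when a mode couples to itself. In that case there is no small parameter, and the solutions oscillate. Here we prove both assumptions for the full system of coupled modes. The main tool is that positive definiteness in time survives when the dissipation is made complex. A related use of complex analysis for matrix Dyson equations appears in [10].

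We take $k\in[-\pi,\pi]$, which is $2\pi$ times the wave number of [1], and set $\hat k^2=2(1-\cos k)$. The $n\times n$ correlator of the normal modes satisfies $f(k,0)=1$ and

$$\partial_tf(k,t)=-i\mathsf c\sin k\,f(k,t)-\hat k^2\Big(Df(k,t)+\int_0^tM(k,t')f(k,t-t')\,dt'\Big),\tag{1}$$

$$M_{\alpha\alpha'}(k,t)=\frac1\pi\sum_{\beta,\gamma,\beta',\gamma'}G^\alpha_{\beta\gamma}G^{\alpha'}_{\beta'\gamma'}\int_{-\pi}^{\pi}f_{\beta\beta'}(q,t)f_{\gamma\gamma'}(k-q,t)\,dq.\tag{2}$$

Here $\mathsf c=\mathrm{diag}(c_\alpha)$ contains the velocities, $D$ is positive definite, and the $G^\alpha$ are real symmetric matrices. Deleting the off-diagonal entries of $D$ and $M$ gives the diagonal approximation displayed in [1].

Put $g_{\alpha\beta}=(G^\alpha_{\beta\beta})^2/\pi$, and let $K=\{\alpha:g_{\alpha\alpha}>0\}$ be the set of self-coupled modes. We assume that **the $c_\alpha$ are distinct and that for every $\alpha$ some $g_{\alpha\beta}$ is positive**. The dynamical exponents are defined by

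$$\nu_\alpha=\tfrac32\quad(\alpha\in K),\qquad \nu_\alpha=1+1/\max\{\nu_\beta:g_{\alpha\beta}>0\}\quad(\alpha\notin K).\tag{3}$$

This rule is a contraction on $[\frac32,\frac53]^n$, so it has a unique solution there. Let $P(\alpha)$ be the set of $\beta$ attaining the maximum.

The shape of a self-coupled peak is governed by

$$\Phi'(t)=-\int_0^tm(t')\Phi(t-t')\,dt',\quad\Phi(0)=1,\quad m(t)=\int_{\mathbb R}\Phi(|q|^{3/2}t)\Phi(|1-q|^{3/2}t)\,dq.\tag{4}$$

We extend $\Phi$ evenly and write $A_\Phi=\int\Phi(|q|^{3/2})^2dq$. The limiting peaks are

$$f^*_\alpha(k,t)=\Phi(\sqrt{g_{\alpha\alpha}}\,|k|^{3/2}t)\quad(\alpha\in K),\qquad f^*_\alpha(k,t)=e^{-a_\alpha(k)t}\quad(\alpha\notin K).\tag{5}$$

Here $a_\alpha(k)=\overline{a_\alpha(-k)}=a_\alpha k^{\nu_\alpha}$ for $k>0$, with

$$a_\alpha=\sum_{\beta\in P(\alpha)}g_{\alpha\beta}\,\Gamma(1-1/\nu_\beta)\,A_\beta\,[i(c_\beta-c_\alpha)]^{1/\nu_\beta-1},\qquad A_\beta=\int|f^*_\beta(q,1)|^2dq.\tag{6}$$

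For $\beta\in K$ one has $A_\beta=A_\Phi g_{\beta\beta}^{-1/3}$. Otherwise $A_\beta=2\Gamma(1+1/\nu_\beta)(2\operatorname{Re}a_\beta)^{-1/\nu_\beta}$. Thus (6) is a contraction in the variables $\log\operatorname{Re}a_\alpha$ and has a unique solution with $\operatorname{Re}a_\alpha>0$. Formulas (3) and (6) are those obtained from the scaling ansatz in [2,9].

**Theorem.** *(i) Equation (4) has exactly one solution that is real, positive definite and square integrable. Its spectral density satisfies $\rho(\omega)\asymp(1+|\omega|)^{-7/3}$.*

*(ii) For every $D>0$ the solution of (1), (2) satisfies, as $k\to0$,*

$$\sup_{t\ge0}\big|e^{ic_\alpha kt}f_{\alpha\alpha}(k,t)-f^*_\alpha(k,t)\big|\to0,\qquad\sup_{t\ge0}|f_{\alpha\beta}(k,t)|=O(|k|^{1/3})\quad(\alpha\ne\beta).\tag{7}$$

*For $\alpha\in K$ the first error is $O(|k|^\kappa)$, with a universal $\kappa>0$. The same holds in the diagonal approximation.*

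For a self-coupled mode, [9, Eq. (70)] proposes the Laplace transform $(z+Qz^{-1/3})^{-1}$. Its spectral density vanishes at $\omega=0$, so by the theorem it is not the limit.

We work with Laplace transforms on $\operatorname{Re}z>0$, and all functions are measurable in $k$. A holomorphic function is called *positive* if its real part is nonnegative. By Herglotz's theorem, $u$ is positive with $zu\to1$ as $z\to+\infty$ exactly when it is the Laplace transform of a characteristic function.

We use Harnack's inequality in the following form. If $h(\zeta)$ is holomorphic with $\operatorname{Re}h>0$ on a domain, then on compact subsets

$$\operatorname{Re}h(\zeta)\asymp\operatorname{Re}h(\zeta'),\quad|h(\zeta)|\asymp|h(\zeta')|,\quad|h(\zeta)-h(\zeta')|\lesssim|\zeta-\zeta'|\operatorname{Re}h(\zeta'),$$

with constants independent of $h$.

A product in time has the transform $u_1\star u_2(z)=\frac1{2\pi}\int u_1(i\omega)u_2(z-i\omega)\,d\omega$. Suppose $|u_j|\le(|z+ib_j|+\gamma_j)^{-1}$, and put $X=|z+ib_1+ib_2|+\gamma_1+\gamma_2$. Then

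$$|u_1\star u_2|\lesssim X^{-1}\log(2+X/\gamma_{\min})\lesssim\gamma_{\min}^{-\delta}X^{\delta-1},\qquad\delta=\tfrac1{30}.\tag{8}$$

We apply this with $\gamma_1=|q|^\nu$, $\gamma_2=|k-q|^\nu$, $b_1=cq$, $b_2=c'(k-q)$ and $\frac32\le\nu\le\frac53$. For $c=c'$, scaling gives

$$\int_{\mathbb R}\gamma_{\min}^{-\delta}X^{\delta-1}dq\lesssim(|z+ick|+|k|^\nu)^{1/\nu-1}.\tag{9}$$

For $\nu=\frac53$ and $|q|,|k-q|\le1$ one has

$$\int\gamma_{\min}^{-\delta}X^{\delta-1}dq\lesssim|k|^{-1/6}\ \ (c\ne c'),\qquad\int|q|^{1/2}\gamma_{\min}^{-\delta}X^{\delta-1}dq\lesssim|k|^{-1/6}.\tag{10}$$

The first bound follows from $X^{\delta-1}\lesssim|k|^{-5\delta}|q-q_0|^{4\delta-1}$, where $q_0$ is the zero of $\operatorname{Im}z+b_1+b_2$. The second follows by scaling.

***Single mode.*** For a self-energy $\Sigma(k,z)$, $k\in\mathbb R\setminus\{0\}$, define

$$u=\frac1{z+\Sigma},\qquad T\Sigma(k,z)=k^2\int_{\mathbb R}u(q)\star u(k-q)(z)\,dq,\qquad d=|z|+|k|^{3/2}.$$

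Equation (4) says that $\Sigma=|k|^{3/2}\tilde m(z/|k|^{3/2})$ is a fixed point of $T$, where $\tilde m$ is the Laplace transform of $m$.

**Lemma 1.** *Solutions as in (i) exist, and one of them minimizes $\tau=\int_0^\infty\Phi^2dt$. All of them satisfy*

$$\operatorname{Re}\Sigma\asymp|\Sigma|\asymp k^2d^{-1/3},\qquad|u|\asymp1/d,\qquad\rho(\omega)\asymp(1+|\omega|)^{-7/3}.\tag{11}$$

*Proof.* Let $m$ be real, with $\tilde m$ positive and $|m|\le At^{-2/3}$. Put $\lambda=A^{3/4}$. Let $\Phi$ solve the linear equation in (4), and suppose that its spectral measure $\rho$ has a density. Denote by $m^+$ the kernel formed from $\Phi$.

Since $|\Phi|\le1$, we have $1-\Phi\le\frac94(\lambda t)^{4/3}$. Hence $\rho(|x|>r)\lesssim(\lambda/r)^{4/3}$.

The spectral measure of $m^+$ is the image of $\rho(dx)\rho(dy)\,dq$ under $h=x|q|^{3/2}+y|1-q|^{3/2}$. By symmetry of $\rho$, the event $0<-y<x\le C\lambda$ has probability at least $1/32$ for a suitable $C$. On this event $h$ increases from $y$ to $\infty$ as $q$ runs over $(0,\infty)$. For $q<1$ we have $h'\le3x$. For $q>1$ we have $h\ge(x+y)q^{3/2}$, and so

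$$h'\le\tfrac32\big((x+y)\sqrt q+x\big)\le\tfrac32\big(x^{2/3}h^{1/3}+x\big).$$

The image measure therefore has a density $\gtrsim\lambda^{-2/3}(\lambda+|\omega|)^{-1/3}$ for $\omega>0$, and by symmetry for all $\omega$. Its Poisson integral obeys

$$\operatorname{Re}\tilde m^+(z)\ge c_1\lambda^{-2/3}(\lambda+|z|)^{-1/3},\tag{12}$$

with an absolute constant $c_1\in(0,1]$.

Now suppose that $m$ itself satisfies (12). Then $\rho$ does have a density, with $\pi\rho\le1/\operatorname{Re}\tilde m$. Together with the tail bound this gives $\tau=\pi\int\rho^2\lesssim\lambda$. Consequently

$$A_\Phi=\tfrac43\int_0^\infty\Phi^2t^{-1/3}dt\lesssim\tau^{2/3},\qquad\text{so that}\quad A_\Phi\le C_1A^{1/2}.$$

By Cauchy–Schwarz, $|m^+|\le A_\Phi t^{-2/3}$.

Fix $A\ge\max(1,C_1^2)$, and let $\mathcal M$ be the set of real $m$ satisfying $|m|\le At^{-2/3}$ and (12). It contains $t^{-2/3}$, is convex and weak-$*$ compact, and is invariant under $m\mapsto m^+$. This map is continuous: weak-$*$ convergence of $m$ gives locally uniform convergence of $\Phi$, and $\tau\lesssim\lambda$ controls the tails. The Schauder–Tychonoff theorem provides a fixed point.

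For any solution as in (i), the same estimates with $A_\Phi$ in place of $A$ give $A_\Phi\le C_1^2$. Hence its kernel lies in $\mathcal M$. The solutions thus form a compact set, on which $\tau$ attains its minimum by Fatou's lemma.

Finally, $\int|m|\,dt\le\tau\int|q(1-q)|^{-3/4}dq<\infty$. So $\tilde m$ is bounded and continuous up to the axis, and (12) gives $|u|\asymp1/d$. The upper bound on $\Sigma$ follows from (9), and the bounds on $\rho$ from $\pi\rho=|u|^2\operatorname{Re}\tilde m$ at $k=1$. ∎

From now on $\Sigma^*$ and $u^*$ belong to a minimizer of $\tau$. The derivative of $T$ at $\Sigma^*$ is

$$L\psi=-2k^2\int[\psi u^{*2}](q)\star u^*(k-q)\,dq.$$

Let $\mathcal X$ be the space of $\psi(k,z)$, holomorphic in $z$, with norm $\|\psi\|=\sup|\psi|/d$. An *$s$-weight* is a function $0<w\le1$ with $w(q)/w(k)\le\max(|q/k|,|k/q|)^s$. We write $\|\psi\|_w=\|\psi/w\|$. By (9),

$$|L\psi|\lesssim\|\psi\|\,k^2d^{-1/3}.\tag{13}$$

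**Lemma 2.** *There is $s\in(0,\frac1{10}]$ such that $1-L$ is invertible in the norm $\|\cdot\|_w$, uniformly over all $s$-weights.*

*Proof.* (a) *A norm that $L$ does not increase.* A *disc* is a family of positive self-energies $\Sigma_\zeta$, holomorphic in $|\zeta|<1$, with $\Sigma_0=\Sigma^*$. The derivatives at $\zeta=0$ of all discs form a convex balanced set. Let $N$ be its Minkowski functional, which is the Kobayashi norm at $\Sigma^*$. The set contains all $\psi$ with $|\psi|\le\operatorname{Re}\Sigma^*$, and its elements obey $|\psi|\le2\operatorname{Re}\Sigma^*$.

By Harnack's inequality, the first two bounds in (11) hold along a disc, locally uniformly in $\zeta$. Since products of characteristic functions are characteristic functions, $T\Sigma_\zeta$ is again a disc. With (13) we obtain

$$N(L\psi)\le N(\psi),\qquad\|\psi\|\lesssim N(\psi),\qquad N(L\psi)\lesssim\|\psi\|.\tag{14}$$

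In particular the powers of $L$ are uniformly bounded.

(b) *A vanishing criterion.* Define

$$\tau_\psi(q)=-|q|^{3/2}\,[\psi u^{*2}](q)\star u^*(q)\,(0).$$

Cauchy–Schwarz in time gives $|\tau_\psi|\lesssim\|\psi\|$. Suppose that $L\psi=\psi$. Suppose also that the mean of $\tau_\psi$ over $r<|q|<re^\ell$, with respect to $dq/|q|$, tends to zero as $\ell\to\infty$, uniformly in $r$. We claim that $\psi=0$.

If not, normalize $N(\psi)=1$ and take a disc with derivative $\psi$. (If the infimum is not attained, use $\theta\psi$ and let $\theta\uparrow1$ at the end.) For $Y\ge2$ put

$$\chi(q)=\Big(\frac{|q|}{Ye^\ell|k|}\Big)^{1/2}\mathbf 1\{Y|k|<|q|<Ye^\ell|k|\},\qquad\mu=2\ell\,(Ye^\ell)^{-1/2}.$$

Then $0\le\chi\le1$ and $k^2\int\chi|q|^{-3/2}dq=\mu|k|^{3/2}$. Let $B_\zeta$ be the integral $T\Sigma_\zeta$ with the factor $\chi(q)$ inserted. Both $B_\zeta$ and $T\Sigma_\zeta-B_\zeta$ are positive. The lower bound on $\rho$ gives

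$$\operatorname{Re}B_0(k,i\omega)\gtrsim\mu|k|^{3/2}\big(1+|\omega|/(Y|k|)^{3/2}\big)^{-7/3}.$$

Hence, for a small $c_2>0$ independent of $\ell$ and $Y$, the function

$$\eta=c_2\mu\,\psi\,\big(1+z/(Y|k|)^{3/2}\big)^{-3}$$

satisfies $|\eta|\le\operatorname{Re}B_0$ on the axis. By the maximum principle this holds in the half-plane. Moreover $\|\eta-c_2\mu\psi\|\lesssim\mu Y^{-3/2}$.

Let $B'$ be the derivative of $B_\zeta$ at $0$. Cauchy–Schwarz in time gives $|B'|\lesssim\mu|k|^{3/2}$ for all $z$. Next fix $\ell$ and $V$, take $|z|\le V|k|^{3/2}$, and let $Y\to\infty$. On the support of $\chi$, the function $e^{-zt}\Phi(|k-q|^{3/2}t)$ approaches $\Phi(|q|^{3/2}t)$ in relative $L^2(dt)$ norm. Also $\chi(k-q)$ may be replaced by $\chi(q)$, with an error $o(\mu|k|^{3/2})$ in $B'$. Therefore $B'/(\mu|k|^{3/2})$ equals twice the mean of $\tau_\psi$, up to $o(1)$. Choosing first $\ell,V$ and then $Y$ large makes $\|B'\|/\mu$ as small as we wish.

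The family $(T\Sigma_\zeta-B_\zeta)+B_0+\zeta\eta$ is a disc, so $N(\psi-B'+\eta)\le1$. Applying $L$ and using (14), we find

$$1+c_2\mu\le1+C\|B'\|+C\|\eta-c_2\mu\psi\|<1+c_2\mu.$$

This contradiction proves the claim.

(c) *$L$ has no fixed vector.* Let $L\psi=\psi$. For real $a\ne0$, the dilation $\psi_a=|a|^{-3/2}\psi(ak,|a|^{3/2}z)$ is also fixed, and $\tau_{\psi_a}(q)=\tau_\psi(aq)$. Part (b) applies to $\psi-\psi_a$. So $\psi$ is dilation invariant and $\tau_\psi$ is constant. Since $L$ commutes with $\psi\mapsto\overline{\psi(k,\bar z)}$, we may assume that $\psi$ is real for real $z$.

Consider the dilation invariant discs that are real for real $\zeta,z$ and have derivative $\theta\psi$, for a small fixed $\theta>0$. They form a nonempty convex set, which is compact under locally uniform convergence by Harnack's inequality. The map $T$ preserves this set. It is continuous there, as one sees by moving the contour in $\star$ to $z/2+i\mathbb R$ and using (8).

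Schauder–Tychonoff therefore gives a disc of fixed points. For real $\zeta$ these are solutions as in (i). Along them $\tau$ has derivative $2\theta\tau_\psi$ at $\zeta=0$, and this vanishes by minimality. Part (b) now gives $\psi=0$.

(d) *Invertibility.* By (a), $1-rL$ is invertible for $0<r<1$. If the inverses were unbounded, there would be $r_j\to1$ and $\|\psi_j\|=1$ with $\psi_j-r_jL\psi_j\to0$. By (13) and a dilation, we could arrange $|L\psi_j(1,z_j)|\gtrsim1$ with $z_j$ bounded.

Now $L\psi(k,z)$ is the integral of the boundary values of $\psi/d$ against a kernel in $L^1(dq\,d\omega)$, which depends continuously on $z$. Along a weak-$*$ convergent subsequence, $L\psi_j$ therefore converges for each $k$, locally uniformly in $z$. The limit is a nonzero fixed vector, contrary to (c). Thus $1-L$ is invertible on $\mathcal X$.

Finally, (8) bounds the norm of $w^{-1}Lw-L$ by

$$C\int\big(\max(|q|,1/|q|)^s-1\big)\,\gamma_{\min}^{-\delta}(\gamma_1+\gamma_2)^{\delta-1}dq,$$

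evaluated at $k=1$. This tends to zero with $s$. ∎

Uniqueness in (i) follows. Let $\Sigma^1$ be a second solution. By (11), $\Sigma^*+\zeta(\Sigma^1-\Sigma^*)$ is positive for $\zeta$ in a complex neighborhood of $[0,1]$. The dilation invariant positive families on that neighborhood, with these values at $\zeta=0$ and $1$, form a compact convex set preserved by $T$. As in (c), one of them consists of fixed points. If it were not constant, its first nonzero Taylor coefficient after the constant term would be a fixed vector of $L$. Hence $\Sigma^1=\Sigma^*$.

We also record that, by (8) and the expansion $u=u^*-\psi u^{*2}+\psi^2u^{*2}u$, for small $\|\psi\|$

$$T(\Sigma^*+\psi)=\Sigma^*+L\psi+Q(\psi),\qquad\|Q(\psi)\|_w\lesssim\|\psi\|\,\|\psi\|_w.\tag{15}$$

Rescaling time gives the same statements for $g_{\alpha\alpha}T$, $\alpha\in K$, with operators $L_\alpha$ and $Q_\alpha$.

***Several modes.*** We first construct one exact solution close to (5), at the price of a specially chosen dissipation. We then deform this dissipation into $D$. In the diagonal approximation the same proof applies, with $M$ and the matrices $v_\beta v_\beta^{\mathrm T}$ below replaced by their diagonal parts.

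Call a matrix function $E(k,z)$ *admissible* if it is holomorphic in $z$, bounded, and its Hermitian part $\operatorname{Re}E$ is uniformly positive definite. With $E$ in place of $D$, the Laplace transform $R$ of $f$ satisfies

$$R^{-1}=z+i\mathsf ck+S,\qquad S=\hat k^2(E+\tilde M)+i\mathsf c(\sin k-k).\tag{16}$$

**Lemma 3.** *For admissible $E$, equations (2), (16) have a solution with $\operatorname{Re}\tilde M\ge0$. It is holomorphic in any parameter on which $E$ depends holomorphically. It is unique among solutions that are bounded on bounded time intervals and have $\|R\|\lesssim1/\operatorname{Re}z$ for large $\operatorname{Re}z$.*

*Proof.* Suppose $f(k,\cdot)$ is the Fourier transform of a positive matrix measure of total mass $1$. Then so is $f(q)\otimes f(k-q)$, and (2) gives $\operatorname{Re}\tilde M\ge0$. By Herglotz's theorem, (16) produces a new $f$ of the same kind.

For two inputs, $R-R'=-\hat k^2R(\tilde M-\tilde M')R'$, and $\|R\|,\|R'\|\le1/\operatorname{Re}z$. So the iteration contracts the norm $\sup_k\|e^{-\lambda t}f\|_{L^2}$ for large $\lambda$. By Vitali's theorem the iterates converge for all $\operatorname{Re}z>0$, holomorphically in the parameter. By causality the same estimate holds on a finite time interval, which gives uniqueness. ∎

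Put $z_\alpha=z+ic_\alpha k$ and $d_\alpha=|z_\alpha|+|k|^{\nu_\alpha}$. The window of mode $\alpha$ is $W_\alpha=\{|z_\alpha|\le\delta_0|k|\}$, where $4\delta_0$ is the smallest velocity gap ($\delta_0=1$ if $n=1$). Let $v_\beta$ be the vector with components $G^\alpha_{\beta\beta}/\sqrt\pi$.

We call $S$ *regular* if for small $k$ it is $O(|k|^{3/2})$ outside all windows, while in $W_\alpha$

$$|z_\alpha+S_{\alpha\alpha}|\gtrsim d_\alpha,\qquad|S_{\beta\gamma}|\lesssim|k|^{(e_\beta+e_\gamma)/2},\qquad e_\alpha=\nu_\alpha,\quad e_\beta=3-\nu_\alpha\ \ (\beta\neq\alpha).\tag{17}$$

Let $\tilde M^\Lambda$ be the part of $\tilde M$ that comes from $I=\{q:|q|,|k-q|\le\Lambda\}$.

**Lemma 4.** *Let $S$ be regular, $R=(z+i\mathsf ck+S)^{-1}$, and $|k|\le\Lambda$ with $\Lambda$ small. Then*

$$1/R_{\alpha\alpha}=\begin{cases}z_\alpha+S_{\alpha\alpha}+O(k^2)&\text{in }W_\alpha,\\ z_\alpha+O(|k|^{4/3})&\text{elsewhere},\end{cases}\tag{18}$$

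$$k^2\tilde M^\Lambda=k^2\sum_\beta v_\beta v_\beta^{\mathrm T}\int_IR_{\beta\beta}(q)\star R_{\beta\beta}(k-q)\,dq+O(|k|^{11/6}).\tag{19}$$

*Moreover $\int|R_{\alpha\beta}(k,i\omega)|\,d\omega\lesssim|k|^{1/3}$ for $\alpha\ne\beta$.*

*Proof.* In $W_\alpha$, the block of $R^{-1}$ with indices different from $\alpha$ has the inverse $\mathrm{diag}(1/z_\beta)+O(|k|^{-2/3})$. The entries coupling it to $\alpha$ are $O(|k|^{3/2})$. The Schur complement formula gives the first line of (18), and for $\beta,\gamma\ne\alpha$

$$R_{\alpha\beta},\,R_{\beta\alpha}=O(|k|^{1/2}/d_\alpha),\qquad R_{\beta\gamma}=\delta_{\beta\gamma}/z_\beta+O(|k|^{-2/3}).$$

Outside all windows, the Neumann series gives $R=\mathrm{diag}(1/z_\beta)+O\big(|k|^{3/2}(|z|+|k|)^{-2}\big)$. These bounds imply the second line of (18) and the integral bound.

They also give $|R_{\alpha\alpha}|\lesssim1/d_\alpha$ and, for $\alpha\ne\beta$,

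$$|R_{\alpha\beta}|\lesssim|k|^{1/2}\sum_\gamma d_\gamma^{-1}+|k|^{1/3}(|z|+|k|)^{-1}.$$

The last term is $\lesssim(|z+ic_*k|+|k|^{5/3})^{-1}$ for any fixed $c_*$, which we choose different from all $c_\alpha$. Each term of (2) not displayed in (19) is therefore bounded by integrals with two different velocities or with an extra factor $|q|^{1/2}$. Now apply (10). ∎

Define $\Sigma^*_\alpha$ so that $u^*_\alpha=1/(z+\Sigma^*_\alpha)$ is the Laplace transform of $f^*_\alpha$. We consider perturbations $\psi=(\psi_\alpha(k,z_\alpha))$, defined for all real $k\ne0$, with norm $\|\psi\|=\max_\alpha\sup|\psi_\alpha|/d_\alpha$. Let $\mathcal X^0$ be the closed subspace on which $\sup_z|\psi_\alpha|/d_\alpha\to0$ as $k\to0$. Set

$$T_\beta=T(\Sigma^*_\beta+\psi_\beta)(k,z_\beta),\qquad1/R_{\alpha\alpha}=z_\alpha+\Sigma^*_\alpha+\psi^R_\alpha,$$

where the second equation defines $\psi^R$.

We define a linear operator $\mathbf L$ by $(\mathbf L\psi)_\alpha=L_\alpha\psi_\alpha$ for $\alpha\in K$, and otherwise by

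$$(\mathbf L\psi)_\alpha=-2k^2\sum_{\beta\in P(\alpha)}g_{\alpha\beta}\int[\psi_\beta u_\beta^{*2}](q)\star u^*_\beta(-q)\,\big(i(c_\beta-c_\alpha)k\big)\,dq.$$

**Lemma 5.** *The operator $1-\mathbf L$ is invertible, and its inverse preserves $\mathcal X^0$. There is $\varepsilon_0>0$ with the following property. If $\|\psi\|\le\varepsilon_0$ and, for small $k$,*

$$S=\sum_\beta v_\beta v_\beta^{\mathrm T}T_\beta+\Theta,\qquad|\Theta|\le|k|^{7/4},\tag{20}$$

*then $S$ is regular and, as $k\to0$,*

$$|\psi^R_\alpha-(\mathbf L\psi)_\alpha|\lesssim\big(\|\psi\|^2+o(1)\big)d_\alpha.\tag{21}$$

*For $\alpha\in K$, more precisely,*

$$\psi^R_\alpha=L_\alpha\psi_\alpha+Q_\alpha(\psi_\alpha)+O(|k|^{1/10}d_\alpha).\tag{22}$$

*All constants, and the $o(1)$, are uniform in $\psi$ and $\Theta$.*

*Proof.* The operator $\mathbf L$ is block triangular. Lemma 2 inverts the block $K$. With $w=\min(1,|k|)^s$, the functions with finite $\|\cdot\|_w$ are dense in $\mathcal X^0$, so this inverse preserves $\mathcal X^0$.

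For $\alpha\notin K$, the output $(\mathbf L\psi)_\alpha$ does not depend on $z$ and is $O(\|\psi\||k|^{\nu_\alpha})$. It comes from momenta $q\sim|k|^{1/\nu_\beta}$, so dominated convergence shows that $\mathcal X^0$ is preserved.

It remains to bound the powers of the block complementary to $K$. On inputs independent of $z$, only the part even in $q$ matters. Write this part as $\theta_\beta(q)\operatorname{Re}a_\beta(q)$, and put $y=2\operatorname{Re}a_\beta(q)$ and $\Delta=(c_\beta-c_\alpha)k$. The even part of the output is

$$-k^2\sum_{\beta\in P(\alpha)\setminus K}g_{\alpha\beta}\int\theta_\beta(q)\,\frac{y}{y^2+\Delta^2}\,\frac{y^2-\Delta^2}{y^2+\Delta^2}\,dq.$$

By (6), the same sum without the sign, without $\theta_\beta$ and without the last fraction is at most $\operatorname{Re}a_\alpha(k)$. The last fraction has modulus less than $1$. By scaling, $\sup|\theta|$ therefore contracts by a factor independent of $k$. So the Neumann series for this block converges, and the first assertion follows.

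By (9), $T_\beta=O(|k|^{3-\nu_\beta})$ in $W_\beta$, and $T_\beta=O(|k|^{1+1/\nu_\beta})=O(|k|^{8/5})$ elsewhere. For $\beta\notin K$ the $\beta$-component of $v_\beta$ vanishes. Together with (3), this gives the upper bounds required for regularity.

In $W_\alpha$ we have $S_{\alpha\alpha}=\sum_\beta g_{\alpha\beta}T_\beta+\Theta_{\alpha\alpha}$. For $\alpha\in K$, this equals $\Sigma^*_\alpha+L_\alpha\psi_\alpha+Q_\alpha(\psi_\alpha)+O(|k|^{8/5})$.

For $\alpha\notin K$, we claim that

$$S_{\alpha\alpha}=a_\alpha(k)+(\mathbf L\psi)_\alpha+O\big(\|\psi\|^2+o(1)\big)d_\alpha.$$

Modes outside $P(\alpha)$ contribute $o(|k|^{\nu_\alpha})$. If $|z_\alpha|\ge V|k|^{\nu_\alpha}$, then $S_{\alpha\alpha}$, $a_\alpha(k)$ and $(\mathbf L\psi)_\alpha$ are all $O(d_\alpha/V)$. If $|z_\alpha|<V|k|^{\nu_\alpha}$, rescale $q$ by $|k|^{1/\nu_\beta}$ and $z_\beta$ by $|k|$. The external momentum then tends to $0$, and the frequency tends to $i(c_\beta-c_\alpha)\operatorname{sgn}k$.

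In the terms of order zero and one in $\psi$ we can pass to this limit, using $L^2$ continuity of $f^*_\beta$ in its arguments and (8) for small and large $q$. Since

$$\int u^*_\beta(q)\star u^*_\beta(-q)(z)\,dq=\Gamma(1-1/\nu_\beta)A_\beta\,z^{1/\nu_\beta-1},$$

these two terms give $a_\alpha(k)$ and $(\mathbf L\psi)_\alpha$. The remainder is $O(\|\psi\|^2|k|^{\nu_\alpha})$. Letting $V\to\infty$ proves the claim.

For small $\varepsilon_0$, the lower bound in (17) now follows in both cases. Then (18) gives (21) and (22) in $W_\alpha$. Outside $W_\alpha$ all terms are $O(|k|^{4/3})=O(|k|^{1/3}d_\alpha)$. ∎

**Lemma 6.** *For every sufficiently small $\varepsilon>0$ there is an admissible $E^0$ whose solution has regular $S$, with $|\psi^R_\alpha|\le\varepsilon d_\alpha$ for small $k$.*

*Proof.* Consider pairs $(\psi,\Theta)$ with $\|\psi\|<\varepsilon$ and $\sup_{|k|\le\Lambda}|\Theta|/|k|^{7/4}<1$. For $|k|\le\Lambda$, define $S$ by (20) and put $R=(z+i\mathsf ck+S)^{-1}$. Set

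$$\psi^+=(1-\mathbf L)^{-1}\mathbf 1_{|k|\le\Lambda}(\psi^R-\mathbf L\psi),$$

$$\Theta^+=k^2\Big(1+\tilde M^\Lambda-\sum_\beta v_\beta v_\beta^{\mathrm T}\int_IR_{\beta\beta}(q)\star R_{\beta\beta}(k-q)\,dq\Big).$$

Lemmas 4 and 5 give $\|\psi^+\|\lesssim\varepsilon^2+o(1)$ as $\Lambda\to0$, and $|\Theta^+|\lesssim|k|^{11/6}$. For small $\varepsilon$, and then small $\Lambda$, this holomorphic map sends the ball into the ball of half the size. The Earle–Hamilton theorem [11] states that a holomorphic map of a bounded domain in a Banach space strictly into itself has a fixed point.

At the fixed point, $\psi=\psi^R$ for $|k|\le\Lambda$. Therefore

$$S=k^2\Big(1+\tilde M^\Lambda+\sum_\beta v_\beta v_\beta^{\mathrm T}U_\beta\Big),$$

where $U_\beta$ is the part of $T_\beta/k^2$ that comes from $q\notin I$.

Put $X=|z_\beta|+\Lambda^{\nu_\beta}$. For $\psi=0$ the integrand of $U_\beta$ is positive, and the momenta $|q|\ge2X^{1/\nu_\beta}$ alone give $\operatorname{Re}U_\beta\gtrsim X^{1/\nu_\beta-1}$. By (8), $|U_\beta|\lesssim X^{1/\nu_\beta-1}$, and $\psi$ changes $U_\beta$ by $O(\varepsilon X^{1/\nu_\beta-1})$. So $U_\beta$ is bounded and positive.

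For $|k|>\Lambda$, set $R=(z+Z)^{-1}$ times the identity, with $Z$ large. Since $(z+Z)^{-1}\star R=R(z+Z)$, we have $\tilde M=\tilde M^\Lambda+O(1/Z)$. Now define $E^0$ by solving (16) for $E$. For $|k|\le\Lambda$ this gives

$$E^0=(k^2/\hat k^2)\Big(1+\sum_\beta v_\beta v_\beta^{\mathrm T}U_\beta\Big)+O(|k|)+O(1/Z).$$

For $|k|>\Lambda$ it gives a bounded function with $\operatorname{Re}E^0\ge Z/4-C_\Lambda$. Hence $E^0$ is admissible for large $Z$. Since $S$ is bounded, $R=1/z+O(|z|^{-2})$ for large $\operatorname{Re}z$. So $R$ is the solution of Lemma 3. ∎

*Proof of (ii).* The kernel $E^\zeta=(1-\zeta)E^0+\zeta D$ is admissible for $\zeta$ in a complex neighborhood of $[0,1]$. The functions $\langle x,S^\zeta x\rangle$ for $x\ne0$, $z_\alpha+S^\zeta_{\alpha\alpha}$ and $1/R^\zeta_{\alpha\alpha}$ are holomorphic in $\zeta$ and have positive real part. Harnack's inequality and polarization give, uniformly in $k$, $z$ and $\zeta\in[0,1]$,

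$$|S^\zeta_{\beta\gamma}-S^0_{\beta\gamma}|\lesssim\big(\operatorname{Re}S^0_{\beta\beta}\operatorname{Re}S^0_{\gamma\gamma}\big)^{1/2},\qquad|z_\alpha+S^\zeta_{\alpha\alpha}|\asymp|z_\alpha+S^0_{\alpha\alpha}|.$$

So every $S^\zeta$ is regular. For $k$ away from zero, $S^\zeta$ is bounded and $\|R^\zeta\|\lesssim(1+|z|)^{-1}$. Write $\psi^\zeta$ for the corresponding $\psi^R$. Harnack's inequality also gives $|\psi^\zeta_\alpha-\psi^{\zeta'}_\alpha|\lesssim|\zeta-\zeta'|d_\alpha$ for small $k$. Hence

$$p(\zeta)=\limsup_{k\to0}\,\max_\alpha\,\sup_z|\psi^\zeta_\alpha|/d_\alpha$$

is continuous on $[0,1]$, with $p(0)\le\varepsilon$.

Suppose that $0<p(\zeta)<\varepsilon_0/2$. Let $\psi=\mathbf 1_{|k|\le\Lambda'}\psi^\zeta$, with $\Lambda'$ so small that $\|\psi\|\le2p(\zeta)$ and Lemma 4 applies. For $|k|\le\Lambda'/2$, momenta beyond the cutoff contribute $O(1)$ both to $\tilde M$ and to $T_\beta/k^2$. By (16) and (19), $S^\zeta$ therefore has the form (20) for small $k$.

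By (21), $(1-\mathbf L)\psi$ is the sum of an element of $\mathcal X^0$ and an element of norm $O(p^2)$. Thus $p\le Cp^2$, where $C$ depends only on the velocities and couplings. So $p$ omits an interval $(0,\varepsilon_1)$ that does not depend on $E^0$. Choosing $\varepsilon<\varepsilon_1$, continuity forces $p\equiv0$. In particular $p(1)=0$.

For the rate, take $\zeta=1$, $\alpha\in K$, and $\Lambda'$ so small that $\|\psi\|$ is small. Use the $s$-weights $w=\max(\eta,\min(1,|k|)^s)$ with $0<\eta<1$, for which $\|\psi_\alpha\|_w$ is finite. Lemma 2, (15) and (22) give

$$\|\psi_\alpha\|_w\le C\|\psi\|\,\|\psi_\alpha\|_w+C',$$

with $C$ independent of $\Lambda'$ and both constants independent of $\eta$. Absorbing the first term and letting $\eta\to0$ yields $|\psi_\alpha|\lesssim|k|^sd_\alpha$.

Finally we return to time. For every $\alpha$,

$$|R_{\alpha\alpha}-u^*_\alpha(k,z_\alpha)|\lesssim|\psi_\alpha|/d_\alpha^2.$$

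By (17) and (18), $\psi_\alpha=O(|k|^{\nu_\alpha})$ in $W_\alpha$, and $\psi_\alpha=O(|k|^{4/3})$ elsewhere. Together with $p(1)=0$, this shows that the integral of the difference along the imaginary axis tends to zero. For $\alpha\in K$ it is $O(|k|^s\log(1/|k|))$. Fourier inversion gives the first part of (7), with any $\kappa<s$. The second part follows from the integral bound in Lemma 4. ∎

***Anharmonic chains.*** A chain has a heat mode with $c_0=0$ and two sound modes with $c_{\pm1}=\pm c$ [1,2]. The current of the heat mode is proportional to the velocity times the pressure deviation. To first order, these two factors are the sum and the difference of the sound modes. Hence $G^0_{00}=0$ and $|G^0_{11}|=|G^0_{-1-1}|\ne0$.

The only remaining hypothesis is the generic condition $G^1_{11}\ne0$. Under it, for every $D>0$ and locally uniformly in $k$ as $t\to\infty$,

$$e^{\pm ickt^{1/3}}f_{\pm1,\pm1}(kt^{-2/3},t)=\Phi(\sqrt{g_{11}}\,|k|^{3/2})+O(t^{-2\kappa/3}),$$

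$$f_{00}(kt^{-3/5},t)\to e^{-a_0|k|^{5/3}},\qquad a_0=\sqrt3\,\Gamma(\tfrac13)\,A_\Phi\,g_{01}\,(g_{11}c)^{-1/3}.$$

In the Fourier convention of [2], the constant $(2\pi)^{5/3}a_0$ is the amplitude given there in Eq. (49).

The proof also limits the speed of convergence. If $G^1_{00}\neq0$, then $\sup_z|\psi_1|/d_1$ is not $o(|k|^{1/10})$. Indeed, at $z_1=0$ the error term in (22) equals $g_{10}T_0+O(|k|^{5/3})$. As in Lemma 5, $|T_0|/|k|^{8/5}$ has a positive limit. If $\sup_z|\psi_1|/d_1$ were $o(|k|^{1/10})$, then (8) and dominated convergence would make all other terms in (22) $o(|k|^{8/5})$, a contradiction. Since $k\sim t^{-2/3}$, the relative correction $t^{-1/15}$ estimated in [1] is a lower bound for the error of the self-energy.

***Conclusions.*** For the one-loop equations, diagonal decoupling, the Fibonacci exponents and the scaling shapes are consequences of the dynamics. The limit does not depend on the bare dissipation or on the mixed couplings $G^\alpha_{\beta\gamma}$, $\beta\ne\gamma$.

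The theorem concerns the closure (1), (2) and makes no claim about the Hamiltonian chain itself. In particular $\Phi$ is the one-loop function, which numerically differs from the exact KPZ function by a few percent [1,12]. Modes with all $G^\alpha_{\beta\beta}=0$, such as the sound modes of an even potential at zero pressure, are not covered. The exponent $\kappa$ is not explicit, and it remains open whether the rate $t^{-1/15}$ is attained.

---

[1] C. B. Mendl and H. Spohn, Phys. Rev. Lett. **111**, 230601 (2013), arXiv:1305.1209.

[2] H. Spohn, J. Stat. Phys. **154**, 1191 (2014), arXiv:1305.6412. Equation numbers refer to the arXiv text.

[3] H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012).

[4] H. van Beijeren, R. Kutner, and H. Spohn, Phys. Rev. Lett. **54**, 2026 (1985).

[5] E. Frey, U. C. Täuber, and T. Hwa, Phys. Rev. E **53**, 4424 (1996).

[6] F. Colaiori and M. A. Moore, Phys. Rev. E **65**, 017105 (2001).

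[7] H. Spohn and G. Stoltz, J. Stat. Phys. **160**, 861 (2015).

[8] V. Popkov, A. Schadschneider, J. Schmidt, and G. M. Schütz, Proc. Natl. Acad. Sci. USA **112**, 12645 (2015).

[9] V. Popkov, A. Schadschneider, J. Schmidt, and G. M. Schütz, J. Stat. Mech. (2016) 093211, arXiv:1608.03267.

[10] J. W. Helton, R. Rashidi Far, and R. Speicher, Int. Math. Res. Not. (2007) rnm086.

[11] C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. **16**, 61 (1970).

[12] M. Prähofer and H. Spohn, J. Stat. Phys. **115**, 255 (2004).
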